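\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm, 23.5cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=green!50!black,linkcolor=red!60!black]{hyperref}

\renewcommand*{\le}{\leqslant}
\renewcommand*{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Short Proofs of the Limits of Welfarism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A committee election rule is welfarist if it maximizes some function of the voters' utilities. Peters and Skowron proved that all such rules fail the core, by a long case analysis with 16 voters and 48 seats. We prove their theorem, in full generality, in three short paragraphs. The proof uses the relabelings of a single profile with 4 voters and 8 seats, and it has no case distinctions. Their two companion theorems, on laminar proportionality and on priceability, have short proofs with 3 voters. Our argument for priceability does not assume Pareto-optimality, which confirms their conjecture. The method also answers their question about approximation: no welfarist rule approximates the core within a factor smaller than 2, so Proportional Approval Voting is optimal in this class.
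\end{abstract}

\section{Introduction}

In 1895, Thiele proposed to elect a committee by giving each possible committee a score, computed from the number of its members that each voter approves. His rule, Proportional Approval Voting (PAV), never asks which voters agree with one another. Even so, it gives strong guarantees to cohesive groups of voters \citep{aziz2017}. One may hope that a better scoring function would also deliver the \emph{core}, the requirement that no group can do better by filling its proportional share of the seats on its own.

\citet{ps2020} showed that this hope is in vain. They call a rule \emph{welfarist} if it maximizes an arbitrary function of the utility vector, and they prove that every such rule fails the core. They prove similar theorems for two axioms of their own, laminar proportionality and priceability, but the theorem about the core is by far the hardest of the three. We now know that the core is never empty \citep{bgp2026}, so the theorem is a statement about welfarism alone: stable committees exist, but a function of utilities cannot single them out. This paper gives a short explanation of why.

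\subsection*{An example}

Four voters elect $k=8$ candidates. In the pictures below, a box is a candidate, and it is approved by the voters underneath it. Each voter has four candidates of her own, and one pair of voters also shares the candidates $a$ and $b$.
\[
\begin{tikzpicture}[yscale=0.45,xscale=0.85]
  \fill[blue!10] (0,0) rectangle (2,3);
  \fill[blue!10] (2,0) rectangle (4,2);
  \draw (0,0) rectangle (2,1); \draw (0,1) rectangle (2,2);
  \node at (1,0.5) {$a$}; \node at (1,1.5) {$b$};
  \foreach \x in {0,1} \foreach \y in {2,...,5} \draw (\x,\y) rectangle (\x+1,\y+1);
  \foreach \x in {2,3} \foreach \y in {0,...,3} \draw (\x,\y) rectangle (\x+1,\y+1);
  \foreach \i in {1,...,4} \node at (\i-0.5,-0.7) {$\i$};
  \node at (2,-2) {(a) Voters 1 and 2 share.};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[yscale=0.45,xscale=0.85]
  \fill[blue!10] (0,0) rectangle (2,3);
  \fill[blue!10] (2,0) rectangle (4,2);
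  \draw (2,0) rectangle (4,1); \draw (2,1) rectangle (4,2);
  \node at (3,0.5) {$a$}; \node at (3,1.5) {$b$};
  \foreach \x in {0,1} \foreach \y in {0,...,3} \draw (\x,\y) rectangle (\x+1,\y+1);
  \foreach \x in {2,3} \foreach \y in {2,...,5} \draw (\x,\y) rectangle (\x+1,\y+1);
  \foreach \i in {1,...,4} \node at (\i-0.5,-0.7) {$\i$};
  \node at (2,-2) {(b) Voters 3 and 4 share.};
\end{tikzpicture}
\]
Both shaded committees give the utilities $(3,3,2,2)$, so a welfarist rule gives them the same score. The committee in (a) is a natural choice. The one in (b) is not in the core: voters 3 and 4 are entitled to four seats, and with these they can obtain three representatives each.

The proof of the main theorem says that this always happens. There are six ways to choose the sharing pair. Take the utility vector that the rule scores highest over all six profiles, and then let the two worst-off voters be the ones who share.

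\subsection*{Summary of our main results}

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Axiom failed by welfarist rules & \citet{ps2020} & This paper \\
\midrule
laminar proportionality & $n=8$, $k=20$ & $n=3$, $k=6$ \\
priceability & $n=12$, $k=57$, Pareto-optimal rules & $n=3$, $k=10$, all rules \\
core & $n=16$, $k=48$ & $n=4$, $k=8$ \\
$\lambda$-core for every $\lambda<2$ & left open & Theorem~\ref{thm:approx} \\
\bottomrule
\end{tabular}
\caption{The impossibility theorems, with the numbers of voters and seats in their proofs.}
\label{tab:summary}
\end{table}

Our main contribution is the proof of Theorem~\ref{thm:core}, which is Theorem~10 of \citet{ps2020}. It can be read directly after the definitions. As in the original, the objective function need not be symmetric, monotone, or separable. The original proof, which is the only one we know of, classifies the core committees of one profile, builds a second profile depending on the parity of a count, and then matches the voters of the two profiles by a carefully chosen permutation. These steps are needed to exhibit two vectors that the rule must rank in both orders. Starting from a highest-scoring vector makes all of them unnecessary.

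The same idea yields two statements that Peters and Skowron left open. Their theorem on priceability holds without Pareto-optimality (Theorem~\ref{thm:price}), and the factor 2 by which PAV approximates the core cannot be improved by any welfarist rule (Theorem~\ref{thm:approx}). Table~\ref{tab:summary} gives an overview. None of the four proofs relies on an earlier result, and none uses candidates whom nobody approves.

Several ingredients come from earlier work. The plan of realizing one utility vector in two profiles is due to \citet{ps2020}, as is the device of setting a group with common candidates against voters who stand alone. Our four-voter profile is a variant of an example by which \citet{peters2025} shows that PAV fails the core for $k=8$. The profile in Section~\ref{sec:laminar} appears in a footnote of the same paper, also as a counterexample for PAV. What we add is the choice of a highest-scoring vector over a family of profiles, which turns examples against one rule into proofs against all welfarist rules.

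\section{The Model and Definitions}

We write $[n]=\{1,\dots,n\}$. There is a finite set $C$ of \emph{candidates} and a set $N=[n]$ of \emph{voters}. A \emph{profile} $P=(A_1,\dots,A_n)$ lists the set $A_i\subseteq C$ of candidates approved by each voter, and $N(c)$ is the set of voters approving $c$. An \emph{instance} $(P,k)$ also specifies a number of seats $k\le |C|$. The members of $A_i\cap W$ are the \emph{representatives} of voter $i$ in a committee $W\subseteq C$, and the \emph{welfare vector} of $W$ is
\[
w_P(W)=(|A_1\cap W|,\dots,|A_n\cap W|).
\]
A \emph{rule} assigns a non-empty set of \emph{winning} committees to each instance. It satisfies an axiom if all of its winning committees do. Our definitions of welfarism and of the axioms are those of \citet{ps2020}.

\begin{definition}
A rule is \emph{welfarist} if for every $k$ there is a real-valued function $g_k$ such that the winners in each instance $(P,k)$ are exactly the committees of size $k$ that maximize $g_k(w_P(W))$.
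\end{definition}

Fix a welfarist rule, a number $k$, and a non-empty family $\mathcal F$ of profiles with the same voters and candidates. Among the finitely many vectors $w_P(W)$ with $P\in\mathcal F$ and $|W|=k$, choose one that maximizes $g_k$. We call it a \emph{best vector} for $\mathcal F$.

\begin{observation}\label{obs:best}
Let $w$ be a best vector for $\mathcal F$. If $P\in\mathcal F$, $|W|=k$, and $w_P(W)=w$, then $W$ wins in $(P,k)$.
\end{observation}
\begin{proof}
No committee of size $k$ scores more than $g_k(w)$ in any profile of $\mathcal F$.
\end{proof}

\section{Laminar Proportionality}\label{sec:laminar}

\emph{Laminar} instances and their \emph{laminar proportional} committees are built up by three operations.
\begin{enumerate}
\item If all voters approve the same set of at least $k$ candidates, the instance is laminar. Any $k$ of these candidates form a laminar proportional committee.
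\item To a laminar instance whose ballots are not all equal, we may add one seat and one candidate approved by everybody. This candidate joins each laminar proportional committee.
\item We may concatenate two laminar instances that have disjoint candidates and the same number of voters per seat, adding up their seats. The laminar proportional committees are the unions of one such committee from each part.
\end{enumerate}
The axiom asks that all winners in laminar instances be laminar proportional. For this axiom two profiles are enough. The argument is that of \citet[Theorem~2]{ps2020}, on a smaller instance.

\begin{theorem}\label{thm:laminar}
Every welfarist rule fails laminar proportionality.
\end{theorem}
\begin{proof}
Let $k=6$ and take the ballots $A_1=\{a,b,c_1\}$, $A_2=\{a,b,c_2\}$, and $A_3=\{d_1,d_2,d_3\}$. This instance is laminar: concatenate $\{c_1\}$ and $\{c_2\}$ with one seat each, add $a$ and $b$, and concatenate the result with $A_3$ and two seats. Every laminar proportional committee has welfare vector $(3,3,2)$, while the committee of all candidates except $c_1$ has vector $(2,3,3)$. Hence the axiom requires $g_6(3,3,2)>g_6(2,3,3)$. After exchanging the ballots of voters 1 and 3, it requires the opposite inequality.
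\end{proof}

\section{Price Systems}

Give each voter one dollar. A committee $W$ is \emph{priceable} if there are a price $p>0$ and non-negative payments from the voters to their representatives such that nobody spends more than her dollar, each member of $W$ receives exactly $p$, and for each $c\notin W$ the voters in $N(c)$ together retain at most $p$.

\citet[Theorem~4]{ps2020} show that a welfarist rule cannot be both priceable and Pareto-optimal, and they conjecture that the second hypothesis can be dropped.\footnote{The result has been quoted without this hypothesis, for instance in an arXiv version of the survey by \citet{ls2023}, but we know of no earlier proof of that statement.} This is indeed the case.

\begin{theorem}\label{thm:price}
Every welfarist rule fails priceability.
\end{theorem}
\begin{proof}
Let $n=3$ and $k=10$. The twelve candidates are divided into sets $B$ and $D$ of size three and sets $C_1,C_2,C_3$ of size two. For $h\in[3]$, let $Q_h$ be the profile in which voter $h$ approves $A_h=C_h\cup D$, and the other two voters $i$ and $j$ approve $C_i\cup B$ and $C_j\cup B$. Note that voter $h$ must pay for all her representatives alone.

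We claim that in $Q_h$, a priceable committee $W$ of size 10 contains $B$ and does not contain $A_h$. Exactly two candidates are unelected.
\begin{itemize}
\item Suppose that some $b\in B$ is unelected. Then $h$ has at least four representatives, so $p\le 1/4$. Voters $i$ and $j$ pay for at most six candidates, so they retain at least $2-6p\ge 2p$. This is impossible, since both approve $b$.
\item Suppose that $A_h\subseteq W$. Then $p\le 1/5$, and both unelected candidates lie in $C_i\cup C_j$. If they lie in the same set, then its voter retains at least $1-3p\ge 2p$, which is impossible. Otherwise each of $i$ and $j$ approves an unelected candidate and may retain at most $p$. But they pay for only five candidates, so together they retain at least $2-5p\ge 5p$.
\end{itemize}

Now assume that a welfarist rule is priceable, and let $w$ be a best vector for $\{Q_1,Q_2,Q_3\}$. A committee attaining $w$ wins, so it contains $B$ by the claim. Thus each of the two unelected candidates has a single supporter, and $w=(5-e_1,5-e_2,5-e_3)$ for non-negative integers with $e_1+e_2+e_3=2$. Choose $h$ with $e_h=0$. In $Q_h$, elect everybody except for $e_i$ members of $C_i$ for each $i\in[3]$. This committee has size 10 and vector $w$, so it wins by Observation~\ref{obs:best}. It contains $A_h$, contradicting the claim.
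\end{proof}

\section{The Core}

A non-empty coalition $S\subseteq N$ \emph{blocks} a committee $W$ by proposing $T\subseteq C$ if $|T|\le k|S|/n$ and $|A_i\cap T|>|A_i\cap W|$ for all $i\in S$. The \emph{core} consists of the committees that no coalition blocks \citep{aziz2017}.

\subsection{Welfarist rules fail the core}

\begin{theorem}\label{thm:core}
Every welfarist rule fails the core.
\end{theorem}
\begin{proof}
Assume that some welfarist rule satisfies the core. Let $n=4$ and $k=8$, so that a coalition may propose two candidates per member. The candidates are $a$, $b$, and four \emph{private} candidates for each voter, whom only she approves. For a pair $S$ of voters, let $P_S$ be the profile in which $a$ and $b$ are approved exactly by $S$. Let $w$ be a best vector for these six profiles, attained in one of them by a committee $W$, and put $t=|W\cap\{a,b\}|$.

Since $W$ wins, we have $w_i\ge 2$ for every $i$, as otherwise voter $i$ would block with two of her private candidates. Counting approvals gives
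\[
w_1+w_2+w_3+w_4=8+t\le 10.
\]
Hence no entry of $w$ exceeds 4, and there is a pair $S$ of voters whose entries both equal 2.

In the profile $P_S$, form a committee $W'$ by taking $t$ of the candidates $a,b$ and then adding private candidates until each voter $i$ has exactly $w_i$ representatives. This is possible because $t\le 2\le w_i\le 4$. Exactly $t$ members of $W'$ are approved twice, so $|W'|=(8+t)-t=8$. By Observation~\ref{obs:best}, $W'$ wins in $P_S$. But $S$ blocks $W'$: proposing $a$, $b$, and one private candidate for each of its two members raises both of their utilities from 2 to 3.
\end{proof}

\begin{remark}
The number of seats cannot be reduced. \citet{peters2025} proves that for $k\le 7$ every PAV committee is in the core. He also proves that for $k=8$ at least one PAV committee is in the core. Our proof shows that no welfarist way of breaking ties always finds such a committee.
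\end{remark}

\begin{remark}
Three voters suffice if we take $k=12$, with four shared candidates in place of $a,b$ and eight private candidates per voter. Now $w_i\ge 4$ for all $i$ and $w_1+w_2+w_3\le 16$, so the two worst-off voters $i,j$ have $w_i+w_j\le 10$. As before, a committee with vector $w$ wins in $P_{\{i,j\}}$. The pair blocks it by proposing the four shared candidates together with $w_i-3$ and $w_j-3$ private ones, which takes at most 8 seats.
\end{remark}

\subsection{Welfarist approximations to the core}

For $\lambda\ge 1$, the \emph{$\lambda$-core} is defined like the core, except that each member of a blocking coalition must have $|A_i\cap T|>\max(\lambda|A_i\cap W|,1)$. \citet[Theorems~5 and~6]{ps2020} prove that PAV satisfies the 2-core, and that no rule obeying the Pigou--Dalton principle achieves a smaller factor. In their conclusion they ask whether the same bound holds for all welfarist rules. To show that it does, we replace the pair of worst-off voters by a large group of voters with equal, low utility.

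\begin{theorem}\label{thm:approx}
For every $\lambda$ with $1\le\lambda<2$, every welfarist rule fails the $\lambda$-core.
\end{theorem}
\begin{proof}
Assume that some welfarist rule satisfies the $\lambda$-core, and fix an integer $q\ge 2$ with $2-1/q>\lambda$. Let $n=2q^3$ and $k=nq$, so that a coalition may propose $q$ candidates per member. Each voter has $k$ private candidates, and there is a set $B$ of $q^2$ further candidates. Define the \emph{surplus} of a set $X\subseteq C$ as $\sum_{c\in X}(|N(c)|-1)$. The entries of the welfare vector of $X$ add up to $|X|$ plus its surplus. Let $\mathcal F$ be the family of profiles in which every member of $B$ is approved by somebody and the surplus of $B$ is at most $q^2$.

Let $w$ be a best vector for $\mathcal F$. Then $\sum_i w_i=k+d$ with $0\le d\le q^2$. Also $1\le w_i\le k$ for every $i$, since a voter without representatives would block with two private candidates. At least $q^2$ voters have $w_i\le q$, because otherwise
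\[
\sum_i w_i>(n-q^2)(q+1)=k+q^3-q^2\ge k+q^2.
\]
By the pigeonhole principle, there is a set $S$ of $q$ voters who all have the same entry $u\in[q]$.

We now build a profile $P$ around $S$. Put $h=q^2-u(q-1)$, and note that $q\le h\le q^2-u$. Let $u$ members of $B$, the \emph{common} candidates, be approved exactly by $S$. Let $h$ other members, the \emph{pair} candidates, be approved by $h$ disjoint pairs of voters outside $S$, one pair each. There are enough voters for this, as $q+2h\le n$. The rest of $B$ is approved by voter 1 only. The surplus of $B$ is $u(q-1)+h=q^2$, so $P\in\mathcal F$.

Next we realize $w$ in $P$. Let $t=\min(u,\lfloor d/(q-1)\rfloor)$ and $r=d-t(q-1)\ge 0$. If $t=u$, then $r\le h$ because $d\le q^2$. If $t<u$, then $r<q-1<h$. We can therefore take $t$ common candidates and $r$ pair candidates. They have surplus $d$, and they give each voter $i$ at most $w_i$ representatives. Add private candidates until each voter $i$ has exactly $w_i$. The resulting committee has size $(k+d)-d=k$, so it wins by Observation~\ref{obs:best}.

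Finally, let $S$ propose the $u$ common candidates and $q-1$ private candidates for each of its members. This takes $u+q(q-1)\le q^2$ seats, which $S$ can afford. The utility of each member rises from $u$ to
\[
u+q-1\ge (2-1/q)\,u>\lambda u=\max(\lambda u,1),
\]
a contradiction.
\end{proof}

\section{Conclusion}

The impossibility theorems have a common cause. A welfare vector records how well off the voters are, but not which of them agree with each other. Whichever vector a rule likes best, we can keep that vector and move the agreement to the voters who are worst off, and these voters then have a valid complaint. Recent positive results avoid the argument by using more information. The objective of \citet{bgp2026}, which guarantees the core, depends on payments from voters to candidates. The rules of \citet{baychkov2026}, whose outcomes have priceable and laminar proportional completions, also compare committees of different sizes.

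One quantitative question remains. Theorem~\ref{thm:core} finds the smallest number of seats at which welfarism and the core conflict, and Theorem~\ref{thm:approx} determines the best approximation factor when the number of seats is unbounded. What is the best factor that a welfarist rule can guarantee for a given $k\ge 8$, and does PAV attain it?

\end{document}
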